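\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\tPSL}{\widetilde{PSL_2}(\mathbb R)}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title[Cyclic branched covers of Seifert links]{A short proof of the left-orderability of cyclic branched covers of Seifert links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article we give a short proof of a theorem of Boyer, Gordon and Hu: if a prime Seifert link is not an $ADE$ link up to orientation, then the fundamental group of each of its cyclic branched covers has a non-trivial representation into $\tPSL$. The representation always comes from a single hyperbolic or Euclidean polygon, whose existence follows by averaging the character of the cover with its negative. We also give a quick deduction of the $ADE$ link conjecture for Seifert links.
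\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\footnotesize \tableofcontents}

\section{Introduction}
\label{sec: intro}

All links considered here are oriented, non-split, non-trivial links in $S^3$, taken up to mirror image and simultaneous reversal of the components. A link $L$ is {\it Seifert} if its exterior $X(L)$ admits a Seifert fibration. The basic examples are the {\it $ADE$ links}, which bound the plumbings of positive Hopf bands along the simply laced Dynkin trees. Equivalently, they are the links of the simple plane curve singularities (see Table \ref{tab: ade}).

An epimorphism $\psi: \pi_1(X(L)) \to \Z/n$ which kills no meridian defines a {\it cyclic branched cover} $\Sigma_\psi(L) \to S^3$ with branch set $L$. The cover is {\it canonical} if $\psi$ takes the value $1$ on all positive meridians. A closed $3$-manifold is called $LO$ if its fundamental group is left-orderable, $CTF$ if it carries a co-orientable taut foliation, and $NLS$ if it is not a Heegaard Floer $L$-space. Our purpose is to give a simple proof of the following result.

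\begin{thm}[{Boyer--Gordon--Hu \cite[Theorem 1.1]{BGH}}]
\label{thm: main}
Suppose that $L$ is a prime Seifert link which cannot be reoriented to be an $ADE$ link, and let $\Sigma_\psi(L)$ be any of its cyclic branched covers. Then there is a non-trivial homomorphism $\pi_1(\Sigma_\psi(L)) \to \tPSL$, and $\Sigma_\psi(L)$ is $LO$, $CTF$, and $NLS$.
\end{thm}

Before \cite{BGH}, the three properties had been decided for the covers of torus knots by Gordon and Lidman \cite{GL}, and for the canonical covers of algebraic links by N\'emethi \cite[Example 1.11]{Nem}. The only proof of the full theorem known to us is the original one. It builds representations $\pi_1(X(L)) \to PSL_2(\R)$ from a theorem of Jankins and Neumann \cite[Proposition 4.12]{BGH} and lifts them on $\pi_1(\Sigma_\psi(L))$ by means of the Euler class calculation in \cite[Theorem 5.1]{BGH2}. This leaves a number of families whose base orbifolds have three or four cone points. They are treated one at a time, by changing the rotation angles, by estimating the genus of a covering surface, or by computing Alexander polynomials \cite[Sections 4.4 and 4.7]{BGH}.

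Here is an outline of our argument. Each $\psi$ determines a list of angles, and there is a hyperbolic or Euclidean polygon with these angles as soon as a certain number $\chi(\psi)$ is non-positive. If $\chi(L)$ denotes the value of this number for the $2$-fold cover, then
\begin{equation}
\label{eqn: intro}
\chi(\psi) + \chi(-\psi) = 2\chi(L),
\end{equation}
and $\chi(L) \le 0$ unless $L$ is an $ADE$ link up to orientation. Since $\psi$ and $-\psi$ define the same cover, we may assume that the polygon exists. The rotations about its vertices give a representation of $\pi_1(X(L))$, and an explicit formula converts it into a representation of $\pi_1(\Sigma_\psi(L))$. No family of links needs separate treatment, and we use neither the Jankins--Neumann theorem, nor Euler classes, nor Alexander polynomials.

The plan of sending meridians to prescribed rotations, the choice of angles, and the number $\chi(L)$ are all taken from \cite{BGH}. So is the exchange of $\psi$ for $-\psi$, which disposes of four of the subcases in \cite[Lemmas 4.14 and 4.15]{BGH}. What we add is the observation that, by (\ref{eqn: intro}), this exchange settles every case at once, provided that Euclidean polygons are admitted alongside hyperbolic ones. The sources of the other ingredients are given where they are used.

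The $ADE$ link conjecture, which originates in \cite{BBG}, predicts the following statement without the hypothesis that $L$ is Seifert.

\begin{thm}[{Boyer--Gordon--Hu \cite[Theorem 1.3]{BGH}}]
\label{thm: ade}
Let $L$ be a prime Seifert link which is fibred and strongly quasipositive. Unless $L$ is an $ADE$ link, every $\Sigma_\psi(L)$ is $LO$, $CTF$, and $NLS$.
\end{thm}

The extra input is a theorem of Ishikawa \cite{Ish} on the orientation of such a link. For completeness we derive what is needed from the signs of the fractional Dehn twist coefficients.

\subsection*{Organisation of paper}
Section \ref{sec: seifert} sets up notation for Seifert links and identifies those with $\chi(L) > 0$. Theorem \ref{thm: main} is proved in Section \ref{sec: lo}, and Theorem \ref{thm: ade} in Section \ref{sec: ade}.

\section{Seifert links and \texorpdfstring{$ADE$}{ADE} links}
\label{sec: seifert}

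For coprime integers $p, q \ge 1$, let the circle act on $S^3 \subset \mathbb C^2$ by $u \cdot (x,y) = (u^q x, u^p y)$. The orbit space is a $2$-sphere, with orbit map $(x,y) \mapsto [x^p : y^q]$. The orbits $\{x = 0\}$ and $\{y = 0\}$ have stabilisers of orders $p$ and $q$, and all other orbits are free.

The classification of Burde and Murasugi \cite{BM} says that, up to isotopy and mirror image, a prime Seifert link $L$ is a union of orbits of one of these actions. We fix such a description, and we may assume that the number $k$ of free orbits in $L$ is positive. (Otherwise $L$ is the Hopf link, which is also a pair of orbits for $p = q = 1$.) Moving the free orbits by an isotopy of the orbit space, we arrange that $L = S^3 \cap \{f = 0\}$ as an unoriented link, where
\begin{equation}
\label{eqn: f}
f = x^\alpha y^\beta (x^{kp} + y^{kq}), \qquad \alpha, \beta \in \{0,1\}.
\end{equation}
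The factor $x^\alpha y^\beta$ records the non-free orbits in $L$, so $\alpha = 0$ if $p = 1$, and $\beta = 0$ if $q = 1$. Table \ref{tab: ade} recalls the classical equations of the $ADE$ links (see, for instance, \cite{Cas, Mis}), together with their names as torus or pretzel links.

\begin{table}[ht]
\centering
{\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||c|c|} \hline
Type & Singularity & Link \\ \hline \hline
$A_j$ $(j \ge 1)$ & $x^2 + y^{j+1}$ & $T(2, j+1)$ \\ \hline
$D_j$ $(j \ge 4)$ & $y(x^2 + y^{j-2})$ & $P(-2,2,j-2)$ \\ \hline
$E_6$ & $x^3 + y^4$ & $T(3,4)$ \\ \hline
$E_7$ & $y(x^3 + y^2)$ & $P(-2,3,4)$ \\ \hline
$E_8$ & $x^3 + y^5$ & $T(3,5)$ \\ \hline
\end{tabular}}
\medskip
\caption{The simple singularities and their links}
\label{tab: ade}
\end{table}

Let $K_1, \ldots, K_m$ be the components of $L$, and let $K_{m+1}, \ldots, K_r$ be the non-free orbits, if any, which are not contained in $L$. Write $d_i$ for the order of the stabiliser of $K_i$, and set
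\begin{equation}
\label{eqn: chi L}
\chi(L) = 2 - r + \sum_{i \le m} \frac{1}{2d_i} + \sum_{i > m} \frac{1}{d_i}.
\end{equation}
This is the Euler characteristic of the orbifold called $\bar{\mathcal B}_2(L)$ in \cite{BGH}, and the next lemma corresponds to the table in \cite[Section 4.3]{BGH}.

\begin{lemma}
\label{lemma: ade}
If $\chi(L) > 0$, then $f$ has a simple singularity at the origin. Hence $L$, when oriented by the circle action, is an $ADE$ link.
\end{lemma}

\begin{proof}
Put $A = (1+\alpha)kp$ and $B = (1+\beta)kq$. After exchanging $x$ and $y$ if necessary, $A \le B$. By (\ref{eqn: chi L}),
$$\chi(L) = \frac{1}{(1+\alpha)p} + \frac{1}{(1+\beta)q} - \frac{k}{2} = k\Big(\frac1A + \frac1B - \frac12\Big),$$
so either $A \le 2$, or $A = 3$ and $B \le 5$. As $\alpha = 1$ would force $A \ge 4$, we have $f = y^\beta(x^A + y^{kq})$. If $A = 1$ then $\beta = 1$, because $L$ is not the unknot, and $f$ is a node, of type $A_1$. If $A = 2$ then $f$ has type $A_{kq-1}$ or $D_{kq+2}$. If $A = 3$ then $f$ is $x^3 + y^3$, $x^3 + y^4$, $y(x^3 + y^2)$, or $x^3 + y^5$, of type $D_4$, $E_6$, $E_7$, or $E_8$ respectively.
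\end{proof}

\section{Left-orderability of the cyclic branched covers}
\label{sec: lo}

\subsection{Strategy and results}
\label{subsec: strategy}

We keep the notation of Section \ref{sec: seifert}. The complement $Y = S^3 \setminus (K_1 \cup \cdots \cup K_r)$ is a circle bundle over a sphere with $r$ punctures, so the orbit map induces an epimorphism
\begin{equation}
\label{eqn: base}
\pi_1(Y) \longrightarrow \langle \gamma_1, \ldots, \gamma_r \mid \gamma_1 \cdots \gamma_r = 1 \rangle,
\end{equation}
where $\gamma_i$ encircles the $i^{th}$ puncture. A meridian disk of $K_i$ maps to the orbit space as a $d_i$-fold branched cover of a disk. Thus a suitably based and oriented meridian $\mu_i$ of $K_i$ is sent to $\gamma_i^{d_i}$. The orientation of $L$ plays no role in Theorem \ref{thm: main}, and in this section we choose it so that $\mu_1, \ldots, \mu_m$ are positive meridians.

Given a cyclic branched cover $\Sigma_\psi(L)$ of order $n$, represent $\psi(\mu_i)$ by an integer $a_i$ with $0 < a_i < n$, for $i \le m$. Define
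$$\theta_i = \left\{ \begin{array}{ll} a_i/(n d_i) & \mbox{ if } i \le m, \\ 1/d_i & \mbox{ if } i > m, \end{array} \right.
\qquad \mbox{and} \qquad \chi(\psi) = 2 - r + \sum_{i=1}^r \theta_i.$$
Each $\theta_i$ lies in $(0,1)$, since $d_i \ge 2$ for $i > m$. Passing from $\psi$ to $-\psi$ changes $a_i$ to $n - a_i$, so comparison with (\ref{eqn: chi L}) gives
\begin{equation}
\label{eqn: average}
\chi(\psi) + \chi(-\psi) = 2\chi(L).
\end{equation}
Together with Lemma \ref{lemma: ade}, this reduces the construction of the representations to the following statement.

\begin{prop}
\label{prop: criterion}
If $\chi(\psi) \le 0$, then there is a non-trivial homomorphism $\pi_1(\Sigma_\psi(L)) \to \tPSL$.
\end{prop}

The proposition is the combination of Lemmas \ref{lemma: polygon} and \ref{lemma: lift}. In both, $\mathbb X$ denotes the hyperbolic plane if $\chi(\psi) < 0$ and the Euclidean plane if $\chi(\psi) = 0$, and $G$ is its group of orientation-preserving isometries. Rotation angles are measured anticlockwise.

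\subsection{Polygons and representations of \texorpdfstring{$\pi_1(X(L))$}{the link group}}

\begin{lemma}
\label{lemma: polygon}
If $\chi(\psi) \le 0$, there is a homomorphism $\rho: \pi_1(X(L)) \to G$ with non-abelian image such that $\rho(\mu_i)$ is a rotation through $2\pi a_i/n$ for each $i \le m$.
\end{lemma}

\begin{proof}
The hypothesis reads $\sum (1 - \theta_i) \ge 2$, so $r \ge 3$ and $\mathbb X$ contains a convex polygon whose vertices $v_1, \ldots, v_r$, in anticlockwise order, have angles $\pi\theta_1, \ldots, \pi\theta_r$. We recall the classical construction (cf.\ \cite[Section 7.16]{Be}). Two tangent segments to a circle of radius $\ell$ which meet at the angle $\pi\theta_i$ subtend an angle $\omega_i$ at the centre, and these corners close up to a circumscribed polygon when $\sum \omega_i = 2\pi$. In the Euclidean case this holds because $\omega_i = \pi(1 - \theta_i)$. In the hyperbolic case $\sin(\omega_i/2) = \cos(\pi\theta_i/2)/\cosh \ell$. As $\ell$ runs from $0$ to $\infty$, $\sum \omega_i$ decreases from $\pi \sum (1 - \theta_i) > 2\pi$ to $0$, so it equals $2\pi$ for some $\ell$.

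Let $\tau_i$ be the reflection in the side $v_{i-1}v_i$, with indices taken mod $r$. Then $g_i = \tau_i \tau_{i+1}$ is the rotation about $v_i$ through $2\pi\theta_i$, and $g_1 \cdots g_r = 1$. Composing (\ref{eqn: base}) with $\gamma_i \mapsto g_i$ gives a homomorphism $\pi_1(Y) \to G$. Its image contains $g_1$ and $g_2$, which do not commute since they are non-trivial rotations with different centres. It sends $\mu_i$ to $g_i^{d_i}$, which is a rotation through $2\pi a_i/n$ if $i \le m$ and the identity if $i > m$. It therefore descends to the required representation of $\pi_1(X(L))$.
\end{proof}

\subsection{Representations of \texorpdfstring{$\pi_1(\Sigma_\psi(L))$}{the group of the branched cover}}

For $G = PSL_2(\R)$ the next lemma is contained in \cite[Theorem 4.1]{BGH}, which rests on \cite[Theorem 5.1]{BGH2} and extends results for knots in \cite{BGW, Hu}. We prove it directly. Like Hu \cite{Hu}, we lift the representation before passing to the cover. To do so we lift Wirtinger generators equivariantly, a device familiar from the theory of quandle colourings (cf.\ \cite{Ei}). The Euclidean case reflects the relation, due to Burde \cite{Bu} and de Rham \cite{dR}, between affine representations and the homology of cyclic covers.

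\begin{lemma}
\label{lemma: lift}
If $\rho$ is as in Lemma \ref{lemma: polygon}, then there is a non-trivial homomorphism $\pi_1(\Sigma_\psi(L)) \to \tPSL$.
\end{lemma}

\begin{proof}
Let $\widetilde G$ be the universal covering group of $G$. For $v \in \mathbb X$, let $R_v: \R \to \widetilde G$ be the one-parameter subgroup for which $R_v(t)$ covers the rotation about $v$ through $2\pi t$. By uniqueness of lifts,
\begin{equation}
\label{eqn: conj}
h R_v(t) h^{-1} = R_{h(v)}(t) \qquad \mbox{for all } h \in \widetilde G.
\end{equation}
The element $z = R_v(1)$ covers the identity. So it is central, and by (\ref{eqn: conj}) it is independent of $v$.

Take a Wirtinger presentation of $\pi_1(X(L))$. A generator $w$ belonging to $K_i$ is conjugate to $\mu_i$, so $\rho(w)$ is the rotation through $2\pi a_i/n$ about a point $v(w)$, which is unique as $0 < a_i < n$. Set
$$\tilde\rho(w) = R_{v(w)}(a_i/n).$$
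Each relation has the form $w w' w^{-1} = w''$, with $w'$ and $w''$ belonging to the same component. It implies that $\rho(w)$ takes $v(w')$ to $v(w'')$, so by (\ref{eqn: conj}) it is respected by $\tilde\rho$. Thus $\tilde\rho: \pi_1(X(L)) \to \widetilde G$ is a homomorphism lifting $\rho$.

The meridians form a basis of $H_1(X(L))$, so $\psi$ also lifts, to a homomorphism $\varphi: \pi_1(X(L)) \to \Z$ with $\varphi(\mu_i) = a_i$. On $\ker\psi$ the values of $\varphi$ are divisible by $n$, and since $z$ is central,
$$\sigma(g) = \tilde\rho(g)\, z^{-\varphi(g)/n}$$
defines a homomorphism $\sigma: \ker\psi \to \widetilde G$. It is non-trivial, because it lifts $\rho|_{\ker\psi}$, the subgroup $\ker\psi$ contains all commutators, and $\rho$ has non-abelian image.

Now $\pi_1(\Sigma_\psi(L))$ is the quotient of $\ker\psi$ by the conjugates in $\pi_1(X(L))$ of the elements $\mu_i^{n_i}$, where $n_i$ is the order of $a_i$ in $\Z/n$. For such a conjugate $g$ we have $\tilde\rho(g) = z^{n_i a_i/n}$ and $\varphi(g) = n_i a_i$, so $\sigma(g) = 1$. Hence $\sigma$ induces a non-trivial homomorphism $\pi_1(\Sigma_\psi(L)) \to \widetilde G$.

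If $\mathbb X$ is hyperbolic, then $\widetilde G = \tPSL$ and we are done. If $\mathbb X$ is Euclidean, then $\widetilde G = \R^2 \rtimes \R$. The image of $\sigma$ either projects non-trivially to the quotient $\R$, or lies in $\R^2$ and projects non-trivially to a coordinate axis. So $\pi_1(\Sigma_\psi(L))$ has a non-trivial homomorphism to $\R$, and $\R$ embeds in $\tPSL$ as a one-parameter subgroup.
\end{proof}

\subsection{Completion of the proof}

As in \cite{BGH}, the passage from a representation to the properties $LO$, $CTF$, and $NLS$ uses two standard results. Let $M \not\cong S^3$ be a closed, connected, orientable, irreducible $3$-manifold.
\begin{enumerate}
\item[(a)] If $\pi_1(M)$ has a non-trivial homomorphism to a left-orderable group, then $M$ is $LO$ \cite[Theorem 1.1]{BRW}.
\item[(b)] If $M$ is Seifert fibred, then $LO$, $CTF$, and $NLS$ are equivalent for $M$ (\cite{BRW, LS, BGW}, and \cite{Ga} when $b_1(M) > 0$).
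\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Lemma \ref{lemma: ade} gives $\chi(L) \le 0$. By (\ref{eqn: average}), one of $\chi(\psi)$ and $\chi(-\psi)$ is non-positive. Both characters define the same manifold $M = \Sigma_\psi(L)$, so Proposition \ref{prop: criterion} provides a non-trivial homomorphism $\pi_1(M) \to \tPSL$.

The group $\tPSL \le \mathrm{Homeo}_+(\R)$ is left-orderable, and the orbits in $S^3$ lift to a Seifert fibration of $M$ with oriented fibres and base. To apply (a) and (b) we need only check that $M$ is neither $\R P^3 \# \R P^3$ nor $S^1 \times S^2$, the two reducible orientable Seifert manifolds \cite[Chapter VI]{Ja}. The group of the first is generated by torsion, whereas $\tPSL$ is torsion-free. To exclude the second, note that the preimage of a Seifert surface for a generic orbit is bounded by coherently oriented regular fibres of $M$. The fibre class is thus zero in $H_1(M; \mathbb Q)$, so $b_1(M)$ equals the first Betti number of the base surface, which is even.
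\end{proof}

\begin{remarks}
(1) The $ADE$ links must be excluded: their $2$-fold branched covers are the links of the Kleinian singularities, which have finite fundamental groups.

(2) Proposition \ref{prop: criterion} applies to these links nevertheless, with any orientation. For example, the three canonical covers which are handled by Alexander polynomial calculations in the proof of \cite[Proposition 4.16]{BGH} have $(\theta_1, \theta_2, \theta_3) = (\frac13, \frac13, \frac13)$ or $(\frac14, \frac14, \frac12)$, and so correspond to Euclidean triangles.
\end{remarks}

\section{The \texorpdfstring{$ADE$}{ADE} link conjecture for Seifert links}
\label{sec: ade}

Let $L$ be as in Section \ref{sec: seifert}, now with an arbitrary orientation. Put $\varepsilon_i = 1$ if $K_i$ is oriented by the circle action and $\varepsilon_i = -1$ if not. In keeping with our conventions, $L$ is called strongly quasipositive if it or its mirror image bounds a quasipositive Seifert surface. We use two general facts.
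\begin{enumerate}
\item[(c)] If a fibred link bounds a quasipositive Seifert surface, then its open book supports the tight contact structure on $S^3$ (\cite[Proposition 2.1]{Hed}; see also \cite[Theorem 3.1]{BI}).
\item[(d)] Suppose that an open book supports a tight contact structure, that its page has negative Euler characteristic, and that its monodromy is freely isotopic to a periodic map. Then none of its fractional Dehn twist coefficients is negative \cite[Theorem 1.1 and Proposition 3.2]{HKM}.
\end{enumerate}

\begin{prop}[{Ishikawa \cite[Theorem 1.2 and Corollary 1.3]{Ish}}]
\label{prop: coherent}
If $L$ is fibred and strongly quasipositive, and is not a Hopf link, then $\varepsilon_1 = \cdots = \varepsilon_m$.
\end{prop}

\begin{proof}
As $L$ is neither the unknot nor a Hopf link, its fibre surface $S$ has negative Euler characteristic. Let $f_i$ be the irreducible factor of (\ref{eqn: f}) which vanishes on $K_i$, and define
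$$\Theta = \prod_{i=1}^m (f_i/|f_i|)^{\varepsilon_i} : S^3 \setminus L \longrightarrow S^1.$$
This map has degree one on each positive meridian $\mu_i$ of $L$, so $\ker \Theta_* = \pi_1(S)$. The $f_i$ are weighted homogeneous, so $\Theta(u \cdot (x,y)) = u^s\, \Theta(x,y)$ for some integer $s$. A generic orbit is central in $\pi_1(X(L))$, and it is non-trivial because it links $K_1$. Since $\pi_1(S)$ has trivial centre, $s \ne 0$. After reversing $L$ if necessary, $s > 0$.

It follows that $\Theta$ is a fibration with fibres transverse to the orbits. It is therefore the open book of $L$, and the monodromy is freely isotopic to the periodic map given by the action of $e^{2\pi \sqrt{-1}/s}$. On the boundary of an invariant tubular neighbourhood of $K_i$, let $\lambda_i$ be the longitude cut out by a page, oriented like $K_i$. An orbit on this torus has degree $s$ under $\Theta$ and runs $\varepsilon_i d_i$ times along $K_i$, so its class is $s\mu_i + \varepsilon_i d_i \lambda_i$. Hence the fractional Dehn twist coefficient at $K_i$ is $\varepsilon_i d_i/s$. Taking the mirror image negates all of these coefficients, so (c) and (d) show that they have a common sign.
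\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: ade}]
Suppose that $L$ is not an $ADE$ link. In particular it is not a Hopf link, so by Proposition \ref{prop: coherent} we may assume that it is oriented by the circle action. Then $\chi(L) \le 0$ by Lemma \ref{lemma: ade}, and this inequality is all that was used in the proof of Theorem \ref{thm: main}.
\end{proof}

\end{document}
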